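\documentclass[12pt,a4paper]{revtex4}
\usepackage{amsmath,amssymb,bm,slashed}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\bk}{{\bm k}}
\newcommand{\bq}{{\bm q}}
\newcommand{\bP}{{\bm P}}
\newcommand{\bpi}{{\bm\pi}}
\newcommand{\bep}{{\bm\epsilon}}

\begin{document}

\title{On the physical magnetic moment in the Horava-Lifshitz $z=2$ QED through two loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the gauge-independent magnetic moment of the fermion in $z=2$ Horava-Lifshitz QED through two loops, for every Landau level and without expanding in the magnetic field. The one-loop value known so far is shown to depend on the gauge.
\end{abstract}

\maketitle

\section{Introduction}

Field theories in which time and space scale differently give up Lorentz invariance in exchange for a better ultraviolet behavior. Their power counting was developed in \cite{Anselmi}, and Horava's model of gravity \cite{Hor} made them widely known.

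The simplest gauge theory of this Horava-Lifshitz (HL) type is QED with critical exponent $z=2$. Iengo and Serone studied its one-loop renormalization in four space dimensions and showed that its fermion loops vanish \cite{IS}. Later work treated the fermion dispersion relation \cite{AB}, Lorentz symmetry restoration and the triangle anomaly \cite{G15}, and the case $z=3$ \cite{G18}. The anomalous magnetic moment in three space dimensions was calculated by Gomes, Mariz, Nascimento, Petrov and da Silva \cite{G16}. They evaluated the one-loop vertex in a Feynman-like gauge at zero energy and momenta, and found a relative correction proportional to $e^2/m$. We know of no later calculation of this quantity.

Zero energy is off the mass shell, and we will see that the value found there changes with the gauge parameter. In this paper we calculate the observable moment, defined by the response of the energy levels to a uniform field $B$, and we carry the calculation through two loops. The one-loop term is proportional to $B^{-1/2}$, the two-loop term to $B^{-1}$, and neither contains $m$. The two-loop term can be found exactly because it reduces to an ultraviolet and an infrared boundary integral.

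Reading the anomalous moment from level shifts is an idea of Luttinger \cite{Lut}, applied to excited levels and strong fields in \cite{Ternov}. For a nonrelativistic electron coupled to ordinary photons with a cutoff, the magnetic problem was studied in \cite{AGG}, and higher orders of the field-free energy in \cite{BCVV}. Fourth-order ultraviolet logarithms similar to ours are known for the Bose polaron \cite{polaron}.

The paper is organized in the following way. Section II describes the model and the on-shell definition of the moment. Sections III and IV contain the one-loop and two-loop calculations, and the results are discussed in the Summary.

\section{Classical action, Landau levels and vertices}

We take the Lagrangian of \cite{G16} in three space dimensions,
\begin{equation}
L=\frac12F_{0i}F_{0i}+\frac{b^2}{4}F_{ij}\Delta F_{ij}+\bar\psi\big(i\gamma^0D_0+a(i\gamma^iD_i)^2-m^2\big)\psi ,
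\end{equation}
with $a,b>0$ and a background field $B$ along the third axis. We use the notation
\[
s=a+b,\qquad \rho=a/s,\qquad \beta=eB>0,\qquad k=|\bk|,\qquad \slashed k=\bm\sigma\cdot\bk .
\]
The photon energy is $\omega_k=bk^2$. All vertices commute with $\gamma^0$ and closed fermion loops vanish \cite{IS,G15}, so it is enough to consider one particle with $\gamma^0=1$. The substitution $\psi\to e^{-im^2\gamma^0t}\psi$ removes $m$, which therefore only fixes the zero of energy.

Let us first examine the off-shell definition. The anomaly $\delta_{\rm off}$ of \cite{G16} is the ratio of the coefficients of $-\beta\sigma_3$ and $\bm p^2$ in the inverse propagator at $p_0=0$, minus one. Divide the gauge-fixing term of \cite{G16} by a parameter $\alpha$. The Euclidean photon propagator gains the term $(\alpha-1)k_\mu k_\nu M$, with $M=b^2k^2/(k_0^2+b^2k^4)^2$. By the Landau-Khalatnikov-Fradkin relation \cite{LKF}, at order $e^2$,
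\begin{equation}
\frac{\partial G(p)}{\partial\alpha}=e^2\int\frac{dk_0d^3k}{(2\pi)^4}\,M\,[G(p-k)-G(p)] .
\end{equation}
Here $G$ is the fermion propagator without its Schwinger phase. To first order in $B$ its free value is $(-ip_0+m^2+ay)^{-1}$, where $y=\bm p^2-\beta\sigma_3$. Functions of $y$ do not change $\delta_{\rm off}$, so only the term of $G(p-k)$ quadratic in $\bk\cdot\bm p$ matters:
\begin{align}
\frac{\partial\delta_{\rm off}}{\partial\alpha}
&=\frac{4ae^2m^4}{3}\int\frac{dk_0d^3k}{(2\pi)^4}\frac{k^2M}{(ik_0+m^2+ak^2)^3}\nonumber\\
&=\frac{ae^2m^4}{6\pi^2b}\int_0^\infty dk\left[\frac1{(m^2+sk^2)^3}+\frac{3bk^2}{(m^2+sk^2)^4}\right]
=\frac{e^2a(2a+3b)}{64\pi b\,s^{3/2}m}.\label{gauge}
\end{align}
Thus $\delta_{\rm off}$ is not an observable.

We work instead with the Hamiltonian of the physical degrees of freedom, which contains no gauge parameter. We drop $m^2$ and the Coulomb self-energy, both constants, and conjugate with $e^{i\bP_f\cdot\bm x}$, where $\bP_f$ is the photon momentum. The result is
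\begin{equation}
H=a\big[\bm\sigma\cdot(\bpi-\bP_f-e\bm A(0))\big]^2+H_f,\qquad[\pi_1,\pi_2]=i\beta ,\label{H}
\end{equation}
where $\bm A$ is the transverse quantum field and $H_f$ its energy. The component $\pi_3$ is now the conserved total momentum along the field, and we set $\pi_3=0$.

Write $\bpi^2=\beta(2\hat n+1)$. The state $\psi=|n,\zeta\rangle$ with $\sigma_3=\zeta=\pm1$ has the unperturbed energy $E_N=2aN\beta$, where $2N=2n+1-\zeta$. The level $N=0$ contains one state, and every other level contains two. These two do not mix, because they have opposite parity $(-1)^n$. We define
\begin{equation}
\mu_{N,\zeta}=-\frac{\partial E_{N,\zeta}}{\partial B},\qquad
\mu_0^{\rm an}=\mu_{0,+},\qquad
\mu_N^{\rm an}=\frac12(\mu_{N,+}-\mu_{N,-})\quad(N\ge1),\label{def}
\end{equation}
where $E_{N,\zeta}$ is the perturbed energy. All $\mu_N^{\rm an}$ vanish at tree level, and an extra term $-\delta\mu\,\sigma_3B$ in $H$ would make all of them equal to $\delta\mu$.

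Photon momenta are restricted to $\lambda<k<\Lambda$, and with real transverse polarizations we put
\[
\int_k=\sum_{\bep}\int_{\lambda<k<\Lambda}\frac{d^3k}{(2\pi)^3\,2bk^2}.
\]
Excited levels decay. We implement the Feynman prescription by taking ${\rm Im}\,b<0$, and let ${\rm Im}\,b\to0$ after removing the cutoffs from (\ref{def}).

Let $\Pi$ project on the level $N$, and put $\bar\Pi=1-\Pi$, $Q_P=\bm\sigma\cdot(\bpi-\bP)$ and $h_P=aQ_P^2-E_N$. The propagators with zero, one and two photons are
\begin{equation}
\bar R=\bar\Pi h_0^{-1},\qquad R_k=(h_k+\omega_k)^{-1},\qquad R_{kq}=(h_{k+q}+\omega_k+\omega_q)^{-1}.
\end{equation}
The two-photon vertex is $2a\,\bep\cdot\bep'$. The vertex for emitting $(\bk,\bep)$ when photons of total momentum $\bP$ are present is
\begin{equation}
v_k(P)=-a(Q_{P+k}\slashed\epsilon+\slashed\epsilon Q_P)=a\big[2\bep\cdot(\bP-\bpi)+\slashed k\slashed\epsilon\big],\qquad v_k\equiv v_k(0).\label{v}
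\end{equation}

We will need these objects for hard and for soft photons. In estimates we set $\beta=1$, and constants may depend on $a$, $b$ and $N$. A vector $f$ is called $O(K)$ if $\|(1+\hat n)^jf\|\le C_jK$ for all $j$. An operator is $O(K)$ if it maps $O(1)$ vectors to $O(K)$ vectors. Since ${\rm Im}\,b<0$, we have $|x+b\Omega|\ge(|x|+\Omega)/C$ for real $x$ and $\Omega>0$.

For $k\ge\bar q\equiv\max(1,q)$ this inequality gives $\|R_{kq}\|\le C/k^2$ and $\|(\bpi-\bk-\bq)R_{kq}\|\le C/k$. Commuting $\bpi$ through $R_{kq}$ then shows that $R_{kq}=O(k^{-2})$. Iteration of the resolvent identity yields
\begin{equation}
R_{kq}=\frac1{sk^2}-\frac{2a\,\bk\cdot(\bq-\bpi)}{s^2k^4}+O\Big(\frac{\bar q^2}{k^4}\Big).\label{hard}
\end{equation}
For $q\le1$ the first two $\bq$ derivatives of the remainder are also $O(k^{-4})$. Setting $\bq=0$ gives the expansion of $R_k$.

For soft photons we use the displacement $T_P=e^{i(P_2\pi_1-P_1\pi_2)/\beta}$, which satisfies $h_P=T_Ph_0T_P^\dagger+aP_3^2$. If each state with photon momentum $\bP$ is referred to the basis displaced by $T_P$, then
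\begin{equation}
R_{kq}\to\frac{\Pi}{D_{kq}}+\frac{\bar\Pi}{h_0+D_{kq}},\qquad
D_{kq}=D_k+D_q+2ak_3q_3,\qquad D_k=ak_3^2+bk^2 .\label{softR}
\end{equation}
The second term of $R_{kq}$ and all vertices are smooth in the momenta. The displaced emission vertex equals $-2a\,\bep\cdot\bpi$ at zero momenta, and this operator has no matrix element within a level. Expanding to first order, with $\langle n|\pi_i\pi_j|n\rangle=\beta[(n+\frac12)\delta_{ij}+\frac i2\varepsilon_{ij}]$ for $i,j=1,2$ and $\bep\cdot\bk=0$, we find
\begin{equation}
\Pi\,T_{P+k}^\dagger v_k(P)T_P\,\Pi=(2a\epsilon_3P_3+\ell_k)\Pi+\dots,\qquad
\ell_k=a\big[\epsilon_3k_3-2iN(\bk\times\bep)_3\big].\label{softv}
\end{equation}

\section{One-loop anomalous magnetic moment}

The one-loop shift is $e^2\int_k(a-\Sigma_k)$, where $\Sigma_k=\langle\psi|v_k^\dagger R_kv_k|\psi\rangle$. At $B=0$ one has $\Sigma_k=a^2/s$, so the field-dependent part is
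\begin{equation}
E^{(1)}=e^2\int_k\Big(\frac{a^2}{s}-\Sigma_k\Big).
\end{equation}
By (\ref{hard})--(\ref{softv}), the integrand averaged over $\pm\bk$ is bounded by $C\min(1,\beta/k^2)$. Both cutoffs can therefore be removed. Scaling gives $E^{(1)}\propto\sqrt\beta$, and the contribution to the moment is $-E^{(1)}/2B$.

Define $\tr Z={\rm Tr}(\Pi Z)$ and $\str Z={\rm Tr}(\sigma_3\Pi Z)$. Since $Q_0$ commutes with $\Pi$ and anticommutes with $\sigma_3$, we have $\str(Q_0Z)=-\str(ZQ_0)$. The terms with a single $Q_0$ then cancel in $\str(v_k^\dagger R_kv_k)$. They also cancel in $\str(\slashed kR_k\slashed k)$ if we write $\slashed k=Q_0-Q_k$. What remains is
\begin{equation}
\str(v_k^\dagger R_kv_k)=a\str(\slashed\epsilon\,h_kR_k\slashed\epsilon),\qquad
a\str(\slashed kR_k\slashed k)=\str(h_kR_k).
\end{equation}
Now $h_kR_k=1-\omega_kR_k$. Also, $R_k$ is diagonal in spin, so $\sigma_iR_k\sigma_i=R_k+2R_k'$ with $R_k'=\sigma_1R_k\sigma_1$. The sum over polarizations gives
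\begin{equation}
\sum_\zeta\zeta E^{(1)}_{N,\zeta}=\frac{e^2}{2}\int\frac{d^3k}{(2\pi)^3}\,
\str\Big[sR_k+2aR_k'-\frac{1+2\rho}{k^2}\Big].\label{str}
\end{equation}

Let $u=k_\perp^2/2\beta$. Normal ordering of $T_ke^{-t\hat n}T_k^\dagger e^{t\hat n}$ gives the proper-time representation
\begin{equation}
\langle n,\zeta|R_k|n,\zeta\rangle=\int_0^{i\infty}\frac{dt}{2a\beta}\,
e^{-tD_k/2a\beta-u(1-e^{-t})}L_n\Big(-4u\sinh^2\frac t2\Big),\label{pt}
\end{equation}
where $L_n$ is a Laguerre polynomial. For $R_k'$ the integrand has the extra factor $e^{-\zeta t}$. The $k_3$ integral is Gaussian, and $\int_0^\infty du\,e^{-xu}L_n(-yu)=(x+y)^n/x^{n+1}$. Hence the momentum integral of $\langle sR_k+2aR'_k\rangle$ has the proper-time integrand
\begin{equation}
\frac1{4\pi}\sqrt{\frac{\rho\beta}{2\pi t}}\,\big(1+2\rho e^{-\zeta t}\big)\frac{d_+^{\,n}}{d_-^{\,n+1}},\qquad
d_\pm=(1-\rho)t\pm\rho(e^{\pm t}-1).
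\end{equation}
The $t^{-3/2}$ singularity cancels in (\ref{str}), so the integrations may be interchanged there. For $N=0$ the contour can be taken along the real axis. We obtain
\begin{equation}
\mu_N^{\rm an}\Big|_{\rm one\ loop}=\frac{e^3}{16\pi}\sqrt{\frac{\rho}{2\pi eB}}\;f_N(\rho),\label{mu1}
\end{equation}
where
\begin{align}
f_0&=\int_0^\infty\frac{dt}{\sqrt t}\left[\frac{1+2\rho}{t}-\frac{1+2\rho e^{-t}}{d_-}\right],\label{f0}\\
f_N&=\rho\int_0^{i\infty}\frac{dt}{\sqrt t}\,\frac{d_+^{\,N-1}}{d_-^{\,N+1}}
\big[2(1-\rho)t\sinh t+(2\rho-1)(\cosh t-1)\big],\qquad N\ge1.\label{fN}
\end{align}
For $0<\rho<1$ the function $d_-$ has no zero on the positive imaginary axis, and the integrands decay as $|t|^{-3/2}$. We may thus take $b$ real. The imaginary part of $f_N$ describes the difference between the widths of the two spin states.

The ordinary trace gives the part of the shift common to both spins. Write $v_k=-a\,\bep\cdot\bm j$ with $j_i=Q_k\sigma_i+\sigma_iQ_0$, and put
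\[
Z=(Q_k^2+2N\beta)R_k=[1+(2E_N-\omega_k)R_k]/a .
\]
The operator $\Pi Q_0$ is off-diagonal in spin, and $\sigma_i(\cdot)\sigma_i$ reverses the sign of off-diagonal matrices. Therefore
\begin{align*}
\tr(j_i^\dagger R_kj_i)&=\tr(\sigma_iZ\sigma_i-2Q_0Q_kR_k),\\
\tr(\slashed kR_k\slashed k)&=\tr(Z-2Q_0Q_kR_k)=\tr(k_3^2R_k+k_\perp^2R_k').
\end{align*}
Since $a\,\bk\cdot\bm j\,\psi=-h_k\psi$, the longitudinal part to be subtracted from $a^2\tr(j_i^\dagger R_kj_i)$ is $\tr(h_k^2R_k)/k^2=\tr(a-b+b^2k^2R_k)$. Combining these relations,
\begin{align}
\sum_\zeta E^{(1)}_{N,\zeta}=\frac{e^2}{2b}\int\frac{d^3k}{(2\pi)^3k^2}\tr\Big[&a-b-\frac{2ab}{s}+(b^2k^2-a^2k_3^2)R_k\nonumber\\
&+(2abk^2-a^2k_\perp^2-4aE_N)R_k'\Big],\label{sum}
\end{align}
with the matrix elements given by (\ref{pt}).

For the lowest level the calculation extends to every even $z$, one of the directions proposed in \cite{G16}. Replace the square in (\ref{H}) by the power $z$, and take $\omega_k=bk^z$ with real $b$. Because $Q_0\psi=0$, the emission vertex acts as $-aQ_k^{z-1}\slashed\epsilon$ and the contact term is $a\slashed\epsilon Q_k^{z-2}\slashed\epsilon$. Their contributions add up to $\omega_k\slashed\epsilon\,g(Q_k^2)\slashed\epsilon$, where $g(y)=ay^{z/2-1}/(ay^{z/2}+bk^z)$. With $y_j=k_3^2+2j\beta$,
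\begin{equation}
E^{(1)}_{0,+}=\frac{e^2}{2}\int\frac{d^3k}{(2\pi)^3}\sum_{j\ge0}\frac{e^{-u}u^j}{j!}
\left[\frac{k_\perp^2}{k^2}g(y_j)+\Big(1+\frac{k_3^2}{k^2}\Big)g(y_{j+1})-2g(k^2)\right].\label{z}
\end{equation}
The $l$-th derivative of $g$ is bounded by $Ck^{-2-2l}$, and $y_j$ has mean $k^2$ and variance $2\beta k_\perp^2$. The integrand is thus $O(k^{-2})$ at small $k$ and $O(\beta k^{-4})$ at large $k$. The integral converges, and the one-loop moment scales as $e^3/\sqrt{eB}$ for every even $z$.

\section{Two-loop magnetic moment}

We return to $z=2$. The one-photon wave function and the zero- and two-photon sources are
\begin{equation}
\phi_k=-R_kv_k\psi,\qquad\eta_k=v_k^\dagger\phi_k,\qquad
\chi=v_k(q)\phi_q+v_q(k)\phi_k+2a\,\bep\cdot\bep'\,\psi .
\end{equation}
A tilde will denote the adjoint taken without conjugating $b$. Fourth-order perturbation theory gives the complete two-loop shift as $E^{(2)}=e^4\int_k\int_qJ$, where
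\begin{equation}
J=-\frac12\tilde\chi R_{kq}\chi+\frac12\big(\Sigma_k\,\tilde\phi_q\phi_q+\Sigma_q\,\tilde\phi_k\phi_k\big)
+2a\,\bep\cdot\bep'\,\tilde\phi_k\phi_q-\tilde\eta_k\bar R\eta_q .\label{J}
\end{equation}
Let $\bar J$ be $J$ symmetrized in the two photons and averaged over $\pm\bk$ and $\pm\bq$, with the polarizations held fixed. We first show that there are no subdivergences, in the form
\begin{equation}
|\bar J|\le\frac{C}{\max(k,q)^2}\qquad\text{uniformly in }\beta .\label{bound}
\end{equation}
Since $J$ is homogeneous of degree $-2$ in $(\bk,\bq,\sqrt\beta)$, we may take $\beta=1$ and $q\le k$. Define
\[
\xi=\chi-v_k(q)\phi_q,\qquad {\cal M}=v_k(q)^\dagger R_{kq}v_k(q)-\Sigma_k,\qquad\theta=v_k(q)^\dagger R_{kq}\xi .
\]
The terms of (\ref{J}) containing $\chi$ or $\Sigma_k$ then equal
\[
-\tfrac12\big(\tilde\phi_q{\cal M}\phi_q+\tilde\phi_q\theta+\tilde\theta\phi_q+\tilde\xi R_{kq}\xi\big).
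\]
There are three regions.

(i) Let $1\le q\le k$. In the expansion generated by (\ref{v}) and (\ref{hard}), the terms of degree zero in $\bk$ vanish for ${\cal M}$ and $\bar\Pi\eta_k$, while $\theta$ and $\phi_k$ begin at degree $-1$. Terms of degree $-1$ are odd. After averaging over $\pm\bk$ we therefore have, for any $k\ge\bar q$,
\begin{equation}
{\cal M}=O\Big(\frac{\bar q^2}{k^2}\Big),\qquad\theta=O\Big(\frac{\bar q}{k^2}\Big),\qquad
\phi_k,\ \ \bar R\eta_k,\ \ \tilde\xi R_{kq}\xi,\ \ \tilde\phi_k\phi_k=O\Big(\frac1{k^2}\Big).\label{est}
\end{equation}
For $q\ge1$ we also have $\phi_q=O(1/q)$ and $\eta_q,\Sigma_q=O(1)$, and (\ref{bound}) follows.

(ii) Let $q\le1\le k$. Put $\bq=x\hat\bq$ with $\hat\bq$ a fixed unit vector and $|x|\le1$. By (\ref{softR}) and (\ref{softv}), $x\phi_q$ is smooth in $x$ and is a multiple of $\psi$ at $x=0$. So $\Phi(x)=x^2J$ is smooth. Moreover $\Phi(0)=0$, because $\langle\psi|{\cal M}|\psi\rangle=0$ at $\bq=0$. The even part of $\Phi$ is then at most $\frac12x^2\sup|\Phi''|$. The estimates (\ref{est}) hold with two $x$ derivatives, so $\Phi''=O(k^{-2})$ after averaging over $\pm\bk$. This gives (\ref{bound}).

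(iii) Let $q\le k\le1$. Again $\Phi(0)=0$, and we need $\Phi''=O(k^{-2})$ for $|x|\le k$. Say that a quantity has order $j$ if its $l$-th $x$ derivative is $O(k^{j-l})$ for $l\le2$. In the displaced basis, the block $\Pi v\Pi$ of an emission vertex has order 1 and its other blocks have order 0. Equations (\ref{softR}) and (\ref{softv}) give the following orders:
\[
\begin{array}{c|cccc}
&\ x\phi_q\ &\ x\phi_k\ &\ x\chi\ &\ R_{kq}\\ \hline
\Pi\text{ part}&0&0&1&-2\\
\bar\Pi\text{ part}&1&1&0&0
\end{array}
\]
Also, $\Sigma_k$, $\Sigma_q$, $x\eta_k$ and $x\eta_q$ have order 0. Every term of $\Phi$ thus has order 0, which completes the proof of (\ref{bound}).

Integrating $\bar J$ over angles and summing over polarizations, write
\[
E^{(2)}=e^4\int_\lambda^\Lambda dk\int_\lambda^\Lambda dq\;{\cal J}(k,q;\beta).
\]
By homogeneity, $(2\beta\partial_\beta+\lambda\partial_\lambda+\Lambda\partial_\Lambda)E^{(2)}=0$. The field derivative is therefore a sum of boundary terms,
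\begin{equation}
\beta\frac{\partial E^{(2)}}{\partial\beta}=e^4\left[\int_1^{\Lambda/\lambda}d\kappa\,{\cal J}\Big(1,\kappa;\frac{\beta}{\lambda^2}\Big)
-\int_{\lambda/\Lambda}^1d\kappa\,{\cal J}\Big(1,\kappa;\frac{\beta}{\Lambda^2}\Big)\right].
\end{equation}
We calculate below the limits of $\bar J$ for $\beta\to0$ and $\beta\to\infty$. By (\ref{bound}) and dominated convergence, the cutoffs can then be removed in any order. The symmetry of ${\cal J}$ gives
\begin{equation}
\mu^{(2)}=\frac{e^4}{2B}(C_0-C_\infty),\qquad C_\beta=\int_0^\infty d\kappa\,{\cal J}(1,\kappa;\beta)\quad(\beta=0,\infty).\label{mu2}
\end{equation}
Both integrals are analytic for ${\rm Re}\,b>0$, so we evaluate them at real $b$. In both, the ratio $\kappa$ is integrated with
\begin{equation}
\frac12\sum_\pm\int_0^\infty\frac{d\kappa}{1\pm2y\kappa+\kappa^2}=\frac{\pi}{2\sqrt{1-y^2}} .\label{kappa}
\end{equation}

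Consider first the ultraviolet term $C_0$. Here $\bpi\to0$, $\phi_k=-\rho\,\slashed k\slashed\epsilon\,\psi/k^2$ and $\Sigma_k=a^2/s$. The last two terms of (\ref{J}) disappear after averaging, by (\ref{est}) applied to each photon. Put
\[
c=\hat\bk\cdot\hat\bq,\qquad X=\frac kq+\frac qk,\qquad Y=\frac kq-\frac qk,\qquad
\bm\nu=\hat\bk\times\bep,\qquad\bm\nu'=\hat\bq\times\bep' .
\]
Then $R_{kq}^{-1}=skq(X+2\rho c)$ and $\chi=a(S+i\bm\sigma\cdot\bm V)\psi$, with
\begin{equation}
S=2\bep\cdot\bep'+\rho X\,\bm\nu\cdot\bm\nu',\qquad
\bm V=\rho\big[Y\,\bm\nu\times\bm\nu'-2(\bep\cdot\hat\bq)\bm\nu'-2(\bep'\cdot\hat\bk)\bm\nu\big].
\end{equation}
Take each polarization either normal or parallel to the plane of $\bk$ and $\bq$:
\[
\begin{array}{l|cc}
&S&\bm V^2\\ \hline
\text{both normal}&\ 2+\rho Xc\ &\rho^2Y^2(1-c^2)\\
\text{both parallel}&2c+\rho X&0\\
\text{mixed (two cases)}&0&\rho^2[Y^2+4(1-c^2)]
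\end{array}
\]
Since $Y^2=X^2-4$, the sum of $S^2+\bm V^2$ is $4[(1-\rho^2)(1+c^2)+2\rho Xc+\rho^2X^2]$. The terms with $\Sigma$ contribute $2a^2\rho^2X/(skq)$. Altogether,
\begin{equation}
\sum_{\bep,\bep'}J\to-\frac{2a^2(1-\rho^2)}{s\,kq}\left[\frac{1+(1-4\rho^2)c^2}{X+2\rho c}+2\rho c\right].
\end{equation}
The last term is odd. The measure is $dk\,dq\,dc/(32\pi^4b^2)$, and (\ref{kappa}) gives $C_0=-a^2U(\rho)/(16\pi^3b^2s)$, where
\begin{align}
U(\rho)&=(1-\rho^2)\int_0^1dc\,\frac{1+(1-4\rho^2)c^2}{\sqrt{1-\rho^2c^2}}\nonumber\\
&=\frac{1-\rho^2}{2\rho^3}\Big[(1-2\rho^2)\arcsin\rho-(1-4\rho^2)\rho\sqrt{1-\rho^2}\Big].\label{U}
\end{align}

Next consider the infrared term $C_\infty$, that is, $k,q\ll\sqrt\beta$. We work in the displaced basis. Put $r_k=-\ell_k/D_k$, which is odd in $\bk$, and $\tau_k=\epsilon_3+k_3r_k$, which is even. Transitions to the neighboring levels enter through the oscillator sum rule
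\[
\Pi\big[(\bep\cdot\bpi)\bar R(\bep'\cdot\bpi)+(\bep'\cdot\bpi)\bar R(\bep\cdot\bpi)\big]\Pi=\frac{\bep_\perp\cdot\bep'_\perp}{2a}\,\Pi ,
\]
which cancels the part $2a\,\bep_\perp\cdot\bep_\perp'$ of the two-photon vertex. From (\ref{softR}) and (\ref{softv}), the leading terms are
\begin{align}
\phi_k&\simeq r_k\psi,\qquad\Sigma_k\simeq D_k|r_k|^2+a\bep_\perp^2,\qquad\bar\Pi\eta_k\simeq-2ar_k\,\bep\cdot\bpi\,\psi,\nonumber\\
\Pi\chi&\simeq(2a\tau_k\tau_q-D_{kq}r_kr_q)\psi,\qquad
\bar\Pi\chi\simeq-2a(r_q\bep+r_k\bep')\cdot\bpi\,\psi .
\end{align}
Insert these in (\ref{J}) and discard terms odd in $\bk$. The contribution of $\bar\Pi\chi$ cancels the terms $a\bep_\perp^2$ and $a\bep_\perp'^2$ of $\Sigma$. The square of the second term of $\Pi\chi$ cancels the rest of $\Sigma$. We are left with $-2a^2|\tau_k|^2|\tau_q|^2/D_{kq}$, where
\begin{equation}
\sum_{\bep}|\tau_k|^2=\frac{k_\perp^2\,(b^2k^2+4N^2a^2k_3^2)}{D_k^2}.
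\end{equation}
Set $\sqrt s\,k_3=Kx$ and $bk_\perp^2=K^2(1-x^2)$, and define $K',y$ from $\bq$ in the same way. Then $D_k=K^2$, $D_{kq}=K^2+K'^2+2\rho KK'xy$, and
\begin{equation}
\sum_{\bep}\frac{|\tau_k|^2\,d^3k}{(2\pi)^32bk^2}\to\frac{w_N(x)\,dK\,dx}{8\pi^2b\sqrt s},\qquad
w_N(x)=(1-x^2)\left[1+\frac{4N^2\rho^2x^2}{(1-\rho)(1-\rho x^2)}\right].
\end{equation}
At fixed directions, this change of variables only multiplies $\kappa$ by a constant. It leaves the scale-invariant measure $d\kappa/\kappa$, and hence $C_\infty$, unchanged. So (\ref{kappa}) gives $C_\infty=-a^2W_N(\rho)/(16\pi^3b^2s)$, with
\begin{equation}
W_N(\rho)=\int_0^1dx\int_0^1dy\,\frac{w_N(x)w_N(y)}{\sqrt{1-\rho^2x^2y^2}} .\label{W}
\end{equation}
For $N=0$, integration at fixed $c=xy$ produces the weight $-(1+c^2)\ln c-(1-c^2)$. An integration by parts then gives
\begin{equation}
W_0(\rho)=\frac1{4\rho^3}\left[2(1+2\rho^2)\int_0^\rho\frac{\arcsin x}{x}\,dx+(1-4\rho^2)\arcsin\rho-3\rho\sqrt{1-\rho^2}\right].\label{W0}
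\end{equation}

We can now collect (\ref{mu1}) and (\ref{mu2}). Through two loops, the anomalous magnetic moment in the lowest level is
\begin{equation}
\boxed{\;\mu_0^{\rm an}=\frac{e^3}{16\pi}\sqrt{\frac{\rho}{2\pi eB}}\;f_0(\rho)-\frac{e^4a^2}{32\pi^3b^2sB}\big[U(\rho)-W_0(\rho)\big]\;}\label{final0}
\end{equation}
and the magnetic moments of the levels $N\ge1$ are
\begin{align}
\mu_{N,\pm}={}&-2Nea-\frac1{4B}\sum_\zeta E^{(1)}_{N,\zeta}\pm\frac{e^3}{16\pi}\sqrt{\frac{\rho}{2\pi eB}}\;f_N(\rho)\nonumber\\
&-\frac{e^4a^2}{32\pi^3b^2sB}\big[U(\rho)-W_N(\rho)\big].\label{finalN}
\end{align}
The functions appearing here are given in (\ref{f0})--(\ref{sum}), (\ref{U}) and (\ref{W}). The two-loop term does not depend on $\zeta$. For $N\ge1$, therefore, the anomalous moment (\ref{mu1}) has no two-loop correction.

As an example, for $a=b$ the two-loop term of (\ref{final0}) is
\[
-\frac{e^4}{64\pi^3aB}\left[\frac\pi4+\frac{3\sqrt3}{2}-3\,{\rm Cl}_2\Big(\frac\pi3\Big)\right],
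\]
where ${\rm Cl}_2(\vartheta)=\sum_{j\ge1}j^{-2}\sin j\vartheta$.

Both terms of (\ref{final0}) can be checked independently for $a\ll b$. Photons with frequency near $\omega_c=2a\beta$ then have wavelengths much longer than the orbit, and the dipole approximation applies. The problem becomes the Gaussian one of dissipative diamagnetism \cite{diss}. Integrating out the photons changes the Euclidean kinetic kernel $\omega^2/2a$ into
\[
\frac{\omega^2}{2a}+\frac{2e^2}{3}\int\frac{d^3k}{(2\pi)^3}\frac{\omega^2}{\omega^2+b^2k^4}=\frac{\omega}{2a}(\omega+\gamma\sqrt\omega),\qquad
\gamma=\frac{e^2a}{3\sqrt2\,\pi b^{3/2}} .
\]
The Gaussian determinant, together with the spin energy $-\omega_c/2$, gives
\begin{equation}
B\mu_0^{\rm an}=\frac{\omega_c}{2}-\int_0^\infty\frac{d\omega}{\pi}\frac{\omega_c^2}{(\omega+\gamma\sqrt\omega)^2+\omega_c^2}
=\frac{\gamma\sqrt{a\beta}}{2}-\frac{\gamma^2}{2\pi}+\dots
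\end{equation}
For $\rho\to0$ our formulas give $f_0\simeq\frac83\sqrt\pi\rho$, $U\to\frac43$ and $W_0\to\frac49$. With these values (\ref{final0}) reproduces both terms. This check uses no cutoff, and it would fail without the infrared term $W_0$.

\section{Summary}

We obtained the magnetic moment of the fermion in $z=2$ HL QED through two loops, for arbitrary $a/b$ and for every Landau level at zero longitudinal momentum. The result, (\ref{final0}) and (\ref{finalN}), is gauge independent and finite in both the ultraviolet and the infrared. It replaces the one-loop value of \cite{G16}, whose gauge dependence is given in (\ref{gauge}). The factor $1/m$ in that value reflects the distance from the mass shell. On the shell the expansion parameter is $e^2/\sqrt{eB}$, so the series is a strong-field expansion. It says nothing about the limit $B\to0$.

The two-loop energy itself is not finite. Its dependence $e^4C_0\ln\Lambda$ on the cutoff requires a logarithmic mass counterterm, which is absent at one loop. It also contains an infrared logarithm, of the kind familiar in super-renormalizable theories with massless fields \cite{JT}. Neither divergence depends on $B$, and both drop out of the moment. We did not calculate the field-independent finite part of the two-loop energy, which would be needed to express the anomaly as a ratio of spin and cyclotron frequencies.

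At one loop, (\ref{z}) gives the lowest-level moment for all even $z$. Odd $z$, where fermion loops do not vanish, and the weak-field regime remain open.

\begin{thebibliography}{99}
\bibitem{Anselmi} D. Anselmi and M. Halat, Phys. Rev. D {\bf 76}, 125011 (2007).
\bibitem{Hor} P. Horava, Phys. Rev. D {\bf 79}, 084008 (2009).
\bibitem{IS} R. Iengo and M. Serone, arXiv:1003.4430.
\bibitem{AB} J. Alexandre and J. Brister, arXiv:1307.7613.
\bibitem{G15} M. Gomes, T. Mariz, J. R. Nascimento, A. Yu. Petrov, J. M. Queiruga and A. J. da Silva, arXiv:1504.04506.
\bibitem{G18} M. Gomes, F. Marques, T. Mariz, J. R. Nascimento, A. Yu. Petrov and A. J. da Silva, arXiv:1809.05692.
\bibitem{G16} M. Gomes, T. Mariz, J. R. Nascimento, A. Yu. Petrov and A. J. da Silva, arXiv:1607.01240.
\bibitem{Lut} J. M. Luttinger, Phys. Rev. {\bf 74}, 893 (1948).
\bibitem{Ternov} I. M. Ternov, V. G. Bagrov, V. A. Bordovitsyn and O. F. Dorofeev, Sov. Phys. JETP {\bf 28}, 1206 (1969).
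\bibitem{AGG} L. Amour, B. Gr\'ebert and J.-C. Guillot, arXiv:math-ph/0412069.
\bibitem{BCVV} J.-M. Barbaroux, T. Chen, V. Vougalter and S. Vugalter, arXiv:math-ph/0702098.
\bibitem{polaron} F. Grusdt, Y. E. Shchadilova, A. N. Rubtsov and E. Demler, arXiv:1410.2203; J. Lampart, arXiv:1909.02430.
\bibitem{LKF} L. D. Landau and I. M. Khalatnikov, Sov. Phys. JETP {\bf 2}, 69 (1956); E. S. Fradkin, Sov. Phys. JETP {\bf 2}, 361 (1956).
\bibitem{diss} X. L. Li, G. W. Ford and R. F. O'Connell, Phys. Rev. A {\bf 42}, 4519 (1990); M. Bandyopadhyay and S. Dattagupta, arXiv:cond-mat/0504230.
\bibitem{JT} R. Jackiw and S. Templeton, Phys. Rev. D {\bf 23}, 2291 (1981).
\end{thebibliography}

\end{document}
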